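\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sig}{\mathbb{S}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\SST}{\mathrm{SST}}
\newcommand{\HWT}{\mathrm{HWT}}
\newcommand{\KKR}{\mathrm{KKR}}
\newcommand{\cRSK}{\mathbf{cRSK}}

\begin{document}

\title[Linearization of the skew column RSK dynamics]{An elementary linearization of the skew column RSK dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Imamura, Mucciconi, Sasamoto and Scrimshaw linearized the skew column RSK dynamics by a bijection $(P,Q)\leftrightarrow(H_1,H_2,\kappa,\nu)$. Their construction uses affine crystals and rigged configurations. We give a short, self-contained proof of their theorem that uses neither. We define $\kappa$ and $\nu$ as the asymptotic positions of the rows of the tableaux, minus sums of winding numbers. Bijectivity, linearization and the volume identity then follow from a description of the states in which rows no longer interact. The positivity statement follows from a max-plus matrix identity on a single face of the lattice, which shows that the last part of the inner shape of $(P,Q)$ is the smallest entry of $(\kappa,\nu)$.
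\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The box-ball system}
The box-ball system (BBS) of Takahashi and Satsuma \cite{TS} is a cellular automaton on $\Z$ in which any finite configuration of balls eventually splits into solitons. These are blocks of balls that travel at a speed equal to their length. There are two natural ways to linearize it. One can apply the Kerov--Kirillov--Reshetikhin (KKR) bijection to the present state. One can also wait until the solitons have separated and record their positions. The relation between these two sets of coordinates was found in \cite{KOSTY}.

\subsection{Overview}
Imamura, Mucciconi, Sasamoto and Scrimshaw \cite{IMSS} introduced a two-dimensional version of the BBS, the skew column RSK dynamics, and their main theorem is a bijection that linearizes it. Their proof, the only one we know of, takes the first of the two routes. Following the strategy of \cite{IMS}, they build two commuting affine crystal structures on pairs of tableaux and prove a connectivity theorem for certain subgraphs of tensor products of Kirillov--Reshetikhin crystals. This allows them to move any state to a BBS state, to which they apply the KKR bijection and the tau functions of \cite{KSY}.

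We take the second route, which needs none of these tools. The whole argument is a computation with the local rule and with the pairing rule that defines the energy.

\subsection{The skew column RSK dynamics}
We recall the definitions from \cite{IMSS}. A \emph{signature} of length $\ell(\alpha)=\ell\ge0$ is an integer vector $\alpha=(\alpha_1\ge\dots\ge\alpha_\ell)$. It is a \emph{partition} if it has no negative part. We write $\Sig$ for the set of signatures, $|\alpha|=\sum_j\alpha_j$, and $\alpha'_x=\#\{j:\alpha_j\ge x\}$ for $x\in\Z$. For signatures of equal length, $\alpha\preceq\beta$ means $\beta_1\ge\alpha_1\ge\beta_2\ge\dots\ge\beta_\ell\ge\alpha_\ell$. In this case $\beta'-\alpha'$ is the indicator function of $\bigcup_j(\alpha_j,\beta_j]$, which we view as a configuration of balls.

Let $\alpha\preceq\beta$ and $\alpha\preceq\gamma$, and put $u=\beta'-\alpha'$, $v=\gamma'-\alpha'$. A carrier crosses the two lanes $u,v$ from left to right. Its load $C_x$ after site $x$ vanishes for $x\ll0$, and the \emph{local rule} $\delta=\mathsf F(\alpha,\beta,\gamma)$ is defined by
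\begin{equation}\label{eq:carrier}
C_x=\max\{0,\,C_{x-1}+u_x+v_x-1\},\qquad
\delta'_x=\alpha'_x+\min\{1,\,C_{x-1}+u_x+v_x\}.
\end{equation}
Fix $n\ge1$. A \emph{Fomin field} is a map $\bla\colon\Z^2\to\Sig$ with $\bla(x+n,y)=\bla(x,y+n)$ such that the corners
\[
\alpha=\bla(x,y),\quad \beta=\bla(x+1,y),\quad \gamma=\bla(x,y+1),\quad \delta=\bla(x+1,y+1)
\]
of every face satisfy $\alpha\preceq\beta,\gamma$ and $\delta=\mathsf F(\alpha,\beta,\gamma)$.

A semistandard tableau in $\SST(\lambda/\rho,n)$ is a chain $\rho=\lambda^{0}\preceq\dots\preceq\lambda^{n}=\lambda$. Its $j$th row is the weakly increasing word with $\lambda^x_j-\lambda^{x-1}_j$ letters $x$. A pair $(P,Q)\in\SST(\lambda/\rho,n)^2$ determines a unique Fomin field with $P=(\bla(x,0))_{x=0}^n$ and $Q=(\bla(0,y))_{y=0}^n$; see Section~\ref{ss:local}. The \emph{skew column RSK dynamics} is the sequence $(P_t,Q_t)=\cRSK^t(P,Q)$, $t\in\Z$, where $(P_t,Q_t)$ is the pair whose field is $\bla(x+tn,y)$. For $n=1$ the configuration $\lambda'-\rho'$ evolves by the BBS.

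For large $t$ the rows of $P_t$ and $Q_t$ do not depend on $t$, and their lengths form a partition $\mu$. We reprove this in Section~\ref{s:stab}. The \emph{soliton data} $\Phi(P,Q)=(H_1,H_2)$ consist of the nonempty rows of $P_t$ and of $Q_t$, respectively. They belong to the set $\HWT(\mu,n)$ of \emph{horizontally weak tableaux}, that is, lists of weakly increasing words in $1,\dots,n$ of lengths $\mu_1,\mu_2,\dots$.

\subsection{Main results}
Let $\mathbb Y$ be the set of partitions up to trailing zeros. For $\mu\in\mathbb Y$ let $\ell(\mu)$ be the number of positive parts, and put
\[
\mathcal K(\mu)=\{\kappa\in\Z^{\ell(\mu)}:\kappa_j\ge\kappa_{j+1}\text{ whenever }\mu_j=\mu_{j+1}\}.
\]
Let $\mathcal K_+(\mu)$ be the set of nonnegative vectors in $\mathcal K(\mu)$. The \emph{dual energy} of $H\in\HWT(\mu,n)$ is $D'(H)=\sum_jE_j(H)$, where $E_j(H)$ is the total winding number collected when row $j$ is carried to the bottom of $H$ by combinatorial $R$-matrices. The definition is recalled in Section~\ref{ss:energy}.

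\begin{theorem}[{\cite[Theorem 1.7]{IMSS}}]\label{th:main}
There is an explicit bijection
\[
\Upsilon\colon\bigsqcup_{\lambda,\rho\in\Sig}\SST(\lambda/\rho,n)^2\longrightarrow
\bigsqcup_{\mu\in\mathbb Y}\HWT(\mu,n)^2\times\mathcal K(\mu)\times\Sig
\]
such that, if $(P,Q)$ has shape $\lambda/\rho$ and $\Upsilon(P,Q)=(H_1,H_2,\kappa,\nu)$, then
\begin{enumerate}[label={\rm(\Roman*)}]
\item\label{i:phi} $(H_1,H_2)=\Phi(P,Q)$;
\item\label{i:vol} $|\rho|=D'(H_1)+D'(H_2)+|\kappa|+|\nu|$;
\item\label{i:len} $\ell(\lambda)=\ell(\mu)+\ell(\nu)$;
\item\label{i:pos} $\rho$ and $\lambda$ are partitions if and only if $\nu$ is a partition and $\kappa\in\mathcal K_+(\mu)$;
\item\label{i:lin} $\Upsilon(\cRSK(P,Q))=(H_1,H_2,\kappa+\mu,\nu)$.
\end{enumerate}
\end{theorem}

Our bijection is given by one formula. Let $\ell=\ell(\lambda)$, and pad $\mu$ with zeros and $H_1,H_2$ with empty rows up to length $\ell$. For large $t$ the inner shape of $(P_t,Q_t)$ is $d+t\mu$ for a fixed $d\in\Z^\ell$. We define the concatenation of $\kappa$ and $\nu$ by
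\begin{equation}\label{eq:def}
(\kappa,\nu)=\bigl(d_j-E_j(H_1)-E_j(H_2)\bigr)_{j=1}^{\ell}.
\end{equation}
All of Theorem~\ref{th:main} except \ref{i:pos} can be read off at large times. Property \ref{i:pos} follows from the next identity.

\begin{theorem}\label{th:min}
If $\ell\ge1$, then $\rho_\ell$ is the smallest entry of the vector \eqref{eq:def}.
\end{theorem}

In Section~\ref{s:bbs} we also recover the projection to the BBS of \cite[Theorem 1.8]{IMSS} and the description of $\nu$ as a limit at $t\to-\infty$.

\subsection{Discussion}
Several of the ideas below come from earlier work. Local energies appear as phase shifts of solitons in \cite{FOY,HHIKTT}. Formula \eqref{eq:def} is modeled on the relation between riggings and soliton positions in \cite[Section 2.4]{KOSTY}. Stabilization is proved in \cite{IMSS} by following bumping paths, and phase shifts for the row-insertion dynamics are studied in \cite{IMS}. Our inequalities \eqref{eq:dom} resemble the dominance condition of the affine matrix-ball construction, as expressed by local charges in \cite[Theorem 5.10]{CLP}.

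Lemma~\ref{l:local} is a form of the local rule of the Burge correspondence \cite[Section 3.2]{vL}. Lemma~\ref{l:R} is the piecewise-linear formula for the $R$-matrix \cite{HHIKTT}, and Lemma~\ref{l:E} is a variant of formulas of Lam and Pylyavskyy \cite[Section 3.3]{LP}. We prove all three. Lemma~\ref{l:lax} is a tropical Lax equation of discrete Toda type, in the spirit of the matrix approach to RSK of Noumi and Yamada \cite{NoY}. What we add is the use of \eqref{eq:def} as the definition of the bijection, together with the direct proof of Theorem~\ref{th:min}.

The crystal symmetries, scattering rules and Greene-type formulas of \cite{IMSS} are separate results, which we neither use nor reprove.

\section{Preliminaries}

\subsection{The local rule in row coordinates}\label{ss:local}
For $\alpha,\beta,\gamma,\delta\in\Z^\ell$ put
\begin{equation}\label{eq:cg}
c_j=\sum_{r\le j}(\alpha_r+\delta_r-\beta_r-\gamma_r)\quad(0\le j\le\ell),
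\qquad g_j=\alpha_j-\delta_{j+1}\quad(1\le j<\ell).
\end{equation}

\begin{lemma}\label{l:local}
Let $\alpha\preceq\beta,\gamma$ and $\delta\in\Z^\ell$. Then $\delta=\mathsf F(\alpha,\beta,\gamma)$ if and only if
\begin{equation}\label{eq:local}
c_0=c_\ell=0\qquad\text{and}\qquad\min\{c_j,g_j\}=0\quad\text{for }1\le j<\ell.
\end{equation}
In this case $\beta,\gamma\preceq\delta$.
\end{lemma}

\begin{proof}
Put $\alpha_0=+\infty$. On the interval $(\alpha_j,\alpha_{j-1}]$ we have $\alpha'_x=j-1$. There the carrier meets $\min\{\beta_j,\gamma_j\}-\alpha_j$ sites with two balls, then $|\beta_j-\gamma_j|$ sites with one ball, and then only empty sites. Let $\hat c_j$ be its load on entering this interval, and let $\hat c_0$ be its final load. Then \eqref{eq:carrier} becomes the recursion
\[
\hat c_\ell=0,\qquad
\delta_j=\min\{\alpha_{j-1},\ \beta_j+\gamma_j-\alpha_j+\hat c_j\},\qquad
\hat c_{j-1}=\beta_j+\gamma_j-\alpha_j+\hat c_j-\delta_j.
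\]
Given the last equation, the middle one says $\min\{\hat c_{j-1},g_{j-1}\}=0$ for $j>1$, and $\hat c_0=0$ for $j=1$. Given $\hat c_0=0$, the last equations say $\hat c_j=c_j$ for all $j$. So the recursion is equivalent to \eqref{eq:local}. It also gives $\max\{\beta_j,\gamma_j\}\le\delta_j\le\alpha_{j-1}$, whence $\beta,\gamma\preceq\delta$.
\end{proof}

Write $\alpha^*=(-\alpha_\ell,\dots,-\alpha_1)$. This operation reverses $\preceq$. The substitution $(\alpha,\beta,\gamma,\delta)\mapsto(\delta^*,\beta^*,\gamma^*,\alpha^*)$ preserves \eqref{eq:local}, since it replaces $c_j,g_j$ by $c_{\ell-j},g_{\ell-j}$. Hence any $\beta,\gamma\preceq\delta$ come from exactly one $\alpha$, namely $\mathsf F(\delta^*,\beta^*,\gamma^*)^*$. A pair $(P,Q)$ prescribes $\bla$ on a periodic down-right path. The local rule extends it uniquely above this path, and the inverse rule extends it uniquely below. Thus $\cRSK$ is well defined and bijective.

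\subsection{The combinatorial $R$-matrix}
A \emph{row} is a weakly increasing word in $1,\dots,n$, possibly empty. We identify a row $a$ of length $|a|$ with the nondecreasing function $a\colon\Z\to\Z$ given by
\[
a(x)=\#\{\text{letters}\le x\}\quad(0\le x\le n),\qquad a(x+n)=a(x)+|a|.
\]
We write $\Delta a(x)=a(x)-a(x-1)$ and $s^+=\max\{s,0\}$.

Let $a,b$ be rows with $|a|\ge|b|$, where $a$ is the upper row. The rule of Nakayashiki and Yamada \cite[Rule 3.11]{NY} is as follows. Each letter $y$ of $b$ in turn inspects the values $y-1,\dots,1,n,\dots,y$, in this order, until it finds an unpaired letter of $a$. It is then paired with that letter. The \emph{winding number} $W(a,b)$ is the number of searches that inspect the value $n$. The $R$-matrix moves the unpaired letters of $a$ into $b$. We denote the new lower row, which has length $|a|$, by $a*b$.

\begin{lemma}\label{l:R}
For $|a|\ge|b|$ and $x\in\Z$,
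\begin{equation}\label{eq:R}
W(a,b)-(a*b)(x)=\max_{z\ge x}\{b(z+1)-b(x)-a(z)\}.
\end{equation}
In particular, $W(a,b)=\max_{z\ge0}\{b(z+1)-a(z)\}$.
\end{lemma}

\begin{proof}
Let $q_x$ be the number of searches that inspect the value $x$ modulo $n$, so that $q_0=W(a,b)$. Of these, $(q_x-\Delta a(x))^+$ fail at $x$ and go on. Therefore
\[
q_{x-1}=\Delta b(x)+(q_x-\Delta a(x))^+.
\]
For $\phi(x)=q_x+b(x)-a(x)$ this reads $\phi(x)=\max\{b(x+1)-a(x),\,\phi(x+1)\}$, and the first term attains the maximum if no search fails at $x+1$. There is a value at which no search fails: take the value at which the last search ends, or any value if $b$ is empty. Iterating, we get $\phi(x)=\max_{z\ge x}\{b(z+1)-a(z)\}$.

The number of letters $x$ in $a*b$ is $\Delta b(x)+(\Delta a(x)-q_x)^+=\Delta a(x)+q_{x-1}-q_x$. Summing gives $(a*b)(x)=a(x)+q_0-q_x=W(a,b)+b(x)-\phi(x)$.
\end{proof}

\subsection{The dual energy}\label{ss:energy}

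\begin{definition}\label{d:E}
Let $H=(a_1,\dots,a_\ell)$ be a list of rows with $|a_1|\ge\dots\ge|a_\ell|\ge0$. For a given $j$, put $w_j=a_j$ and $w_k=w_{k-1}*a_k$ for $k>j$. Define
\[
E_j(H)=\sum_{k=j+1}^{\ell}W(w_{k-1},a_k),\qquad D'(H)=\sum_{j=1}^{\ell}E_j(H).
\]
\end{definition}

Appending empty rows changes none of these numbers, and $E_j(H)=0$ if $a_j$ is empty. If $|a_j|=|a_{j+1}|$, then every letter of $a_j$ is paired and $a_j*a_{j+1}=a_{j+1}$. Hence
\begin{equation}\label{eq:Ediff}
E_j(H)-E_{j+1}(H)=W(a_j,a_{j+1})\qquad\text{if }|a_j|=|a_{j+1}|.
\end{equation}

\begin{remark}
Definition~\ref{d:E} is the usual left energy of $a_\ell\otimes\dots\otimes a_1$; compare \cite[Definition 2.4]{LS}. In \cite{IMSS} the same statistic is written as $D\circ\eta$. There $D$ is the sum in which each row is carried to the top, and $\eta$ is a product of $R$-matrices followed by the reversal of both the list of rows and the alphabet. The two expressions agree for standard reasons. The reversal commutes with the $R$-matrix and preserves $W$, so it exchanges the two sums term by term. Moreover, the energy is invariant under $R$-matrices \cite[Section 3.2]{LP}.
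\end{remark}

Let $R=(R_1,\dots,R_\ell)$ be a list of weakly increasing words, for example the rows of a skew tableau. We write $L_j(R)$ for the length of a longest weakly increasing subsequence of the concatenation $R_\ell R_{\ell-1}\cdots R_j$. For $H$ as above, let $H^{[N]}$ be its periodic extension to the alphabet $1,\dots,N$: the $k$th word of $H^{[N]}$ has $\Delta a_k(x)$ letters $x$ for $1\le x\le N$.

\begin{lemma}\label{l:E}
For all sufficiently large $N$ we have $L_j(H^{[N]})=a_j(N)+E_j(H)$.
\end{lemma}

\begin{proof}
For $k\ge j$ put $\psi_k(x)=\sum_{i=j+1}^{k}W(w_{i-1},a_i)-w_k(x)$. Then $\psi_j=-a_j$ and $\psi_\ell(0)=E_j(H)$. By \eqref{eq:R},
\[
\psi_k(x)=\max_{z\ge x}\{a_k(z+1)-a_k(x)+\psi_{k-1}(z)\}.
\]
Therefore
\[
a_j(N)+E_j(H)=\max_{0=z_\ell\le\dots\le z_j}\Bigl\{\sum_{k=j+1}^{\ell}\bigl(a_k(z_{k-1}+1)-a_k(z_k)\bigr)+a_j(N)-a_j(z_j)\Bigr\}.
\]
The maximizers do not depend on $N$, so for large $N$ we may require $z_j<N$. The expression in braces is then the length of a weakly increasing subsequence. This subsequence takes all letters in $[z_k+1,z_{k-1}+1]$ from word $k$, for each $k>j$, and all letters in $[z_j+1,N]$ from word $j$. Every weakly increasing subsequence is contained in one of this form.
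\end{proof}

\section{Asymptotic stabilization}\label{s:stab}

From now on all signatures in a field have length $\ell$.

\subsection{Free pairs}

\begin{definition}
Let $(P,Q)$ have inner shape $\rho$ and field $\bla$. Let $a_1,\dots,a_\ell$ be the rows of $P$ and $b_1,\dots,b_\ell$ the rows of $Q$. The pair is \emph{free} if
\begin{equation}\label{eq:free}
\bla_j(x,y)=\rho_j+a_j(x)+b_j(y)\qquad\text{for all $j$ and all }x,y\ge0.
\end{equation}
\end{definition}

If $(P,Q)$ is free and $\mu_j=|a_j|=|b_j|$, then $\cRSK(P,Q)$ is free as well. It has the same rows, and its inner shape is $\rho+\mu$.

\begin{proposition}\label{p:stab}
For every $(P,Q)$, the pair $(P_t,Q_t)$ is free for all sufficiently large $t$.
\end{proposition}

\begin{proof}
Let $c_j(x,y)$ be the numbers \eqref{eq:cg} of the face with lower left corner $(x,y)$, and put $h_j(x,y)=\sum_{r\le j}(\bla_r(x+1,y)-\bla_r(x,y))$. By Lemma~\ref{l:local},
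\[
h_j(x,y+1)-h_j(x,y)=c_j(x,y)\ge0.
\]
We have $0\le h_j\le h_\ell$, and $h_\ell$ does not depend on $y$ because $c_\ell=0$. So for each $x$ only finitely many $c_j(x,y)$ are nonzero. By periodicity, all $c_j(x,y)$ vanish once $x+y$ is large.

After replacing $(P,Q)$ by $(P_t,Q_t)$ with $t$ large, we therefore have $\alpha+\delta=\beta+\gamma$ on every face of the quadrant $x,y\ge0$. There $\bla(x,y)=\bla(x,0)+\bla(0,y)-\rho$. In particular $\bla(x+n,0)=\bla(x,n)=\bla(x,0)+\lambda-\rho$, so $\bla_j(x,0)=\rho_j+a_j(x)$ for all $x\ge0$. In the same way $\bla_j(0,y)=\rho_j+b_j(y)$, and \eqref{eq:free} follows.
\end{proof}

\begin{proposition}\label{p:free}
Let $\rho\in\Z^\ell$, and let $a_j,b_j$ be rows with $|a_j|=|b_j|=\mu_j$ for $1\le j\le\ell$. These are the inner shape and the rows of a free pair if and only if
\begin{equation}\label{eq:sep}
\mu_j\ge\mu_{j+1}\quad\text{and}\quad
\rho_j-\rho_{j+1}\ge W(a_j,a_{j+1})+W(b_j,b_{j+1})\qquad\text{for }1\le j<\ell.
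\end{equation}
\end{proposition}

\begin{proof}
Let $f_j(x,y)$ be the right side of \eqref{eq:free}, and consider the condition
\begin{equation}\label{eq:gap}
f_j(x,y)\ge f_{j+1}(x+1,y+1)\qquad\text{for all }x,y\ge0\text{ and }1\le j<\ell.
\end{equation}
It can be rewritten as
\[
\rho_j-\rho_{j+1}\ge\sup_{x\ge0}\{a_{j+1}(x+1)-a_j(x)\}+\sup_{y\ge0}\{b_{j+1}(y+1)-b_j(y)\}.
\]
The suprema are infinite if $\mu_j<\mu_{j+1}$. Otherwise they are the two winding numbers, by Lemma~\ref{l:R}. So \eqref{eq:gap} is equivalent to \eqref{eq:sep}.

A free pair satisfies \eqref{eq:gap}, because $g_j\ge0$ on every face. Conversely, assume \eqref{eq:gap}. Since each $f_j$ is nondecreasing in both variables, the vectors $f(x,y)$ are signatures, and they interlace along every edge of the quadrant. Every face satisfies \eqref{eq:local}, with all $c_j=0$. We also have $f(x+n,y)=f(x,y+n)$. By induction on $x+y$, the function $f$ agrees on the quadrant with the field of the pair $P=(f(x,0))_{x=0}^n$, $Q=(f(0,y))_{y=0}^n$. This pair is therefore free.
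\end{proof}

\subsection{Scattering data}
Given $(P,Q)$, choose $t\ge0$ such that $(P_t,Q_t)$ is free. Let $H_1=(a_1,\dots,a_\ell)$ and $H_2=(b_1,\dots,b_\ell)$ be the rows of $P_t$ and $Q_t$, let $\mu_j=|a_j|=|b_j|$, and write the inner shape of $(P_t,Q_t)$ as $d+t\mu$. The triple $(H_1,H_2,d)$ does not depend on $t$. We call it the \emph{scattering data} of $(P,Q)$. By \eqref{eq:sep}, $\mu$ is a partition. Apart from the empty rows at the bottom, $(H_1,H_2)$ is $\Phi(P,Q)$.

\begin{corollary}\label{c:scat}
The map $(P,Q)\mapsto(H_1,H_2,d)$ is a bijection onto the set of triples in which $H_1,H_2$ have common row lengths $\mu_1\ge\dots\ge\mu_\ell\ge0$, and $d\in\Z^\ell$ satisfies
\begin{equation}\label{eq:dom}
d_j-d_{j+1}\ge W(a_j,a_{j+1})+W(b_j,b_{j+1})\qquad\text{whenever }\mu_j=\mu_{j+1}.
\end{equation}
Moreover, the inner shape $\rho$ of $(P,Q)$ satisfies $|\rho|=|d|$.
\end{corollary}

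\begin{proof}
Condition \eqref{eq:dom} holds exactly when $d+t\mu$ satisfies \eqref{eq:sep} for all large $t$. So it is necessary, by Proposition~\ref{p:free}. If it holds, take $t$ large and apply $\cRSK^{-t}$ to the free pair with rows $H_1,H_2$ and inner shape $d+t\mu$. This gives a preimage, which is unique because $\cRSK$ is bijective.

Since $c_\ell=0$ on every face, all the tableaux $P_t$ have the same number of cells, namely $|\mu|$. The inner shape of $P_{t+1}$ is the outer shape of $P_t$. Hence the inner shape of $P_t$ has size $|\rho|+t|\mu|$, and so $|d|=|\rho|$.
\end{proof}

\section{A last passage formula for the bottom row}

To prove Theorem~\ref{th:min} we have to recover $\rho_\ell$ from the values of the field at large times. We use matrices over $\Z\cup\{-\infty\}$ with the associative product $(A\odot B)_{ik}=\max_j\{A_{ij}+B_{jk}\}$. For $\alpha\preceq\beta$ define two triangular $\ell\times\ell$ matrices by
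\[
X(\alpha,\beta)_{ij}=\sum_{r=j}^{i}(\beta_r-\alpha_r)\quad(i\ge j),\qquad
Y(\alpha,\beta)_{ij}=\sum_{r=i}^{j-1}(\beta_{r+1}-\alpha_r)\quad(i\le j),
\]
with all other entries equal to $-\infty$. They are related by
\begin{equation}\label{eq:XY}
Y(\alpha,\beta)_{ij}=X(\alpha,\beta)_{ji}-\beta_i+\alpha_j.
\end{equation}

\begin{lemma}\label{l:lax}
If $\delta=\mathsf F(\alpha,\beta,\gamma)$, then $X(\gamma,\delta)\odot Y(\beta,\delta)=Y(\alpha,\gamma)\odot X(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Fix $i,k$ and put $m=\min\{i,k\}$, $M=\max\{i,k\}$. Write $\bar\alpha_j=\alpha_1+\dots+\alpha_j$, and similarly for $\beta,\gamma,\delta$. We show that the $(i,k)$ entry of both sides is
\[
Z=\bar\delta_M+\bar\alpha_{m-1}-\bar\gamma_i-\bar\beta_{k-1}.
\]
Substituting $\bar\beta_r+\bar\gamma_r=\bar\alpha_r+\bar\delta_r-c_r$, with $r=j-1$ in the first line and $r=j$ in the second, we find that the finite terms of the two maxima are
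\begin{align*}
X(\gamma,\delta)_{ij}+Y(\beta,\delta)_{jk}&=Z-c_{j-1}-(g_j+\dots+g_{m-1}) &&(1\le j\le m),\\
Y(\alpha,\gamma)_{ij}+X(\alpha,\beta)_{jk}&=Z-c_j-(g_M+\dots+g_{j-1}) &&(M\le j\le\ell).
\end{align*}
By \eqref{eq:local}, every term is at most $Z$. In the first line take the largest $j\le m$ with $c_{j-1}=0$. In the second take the smallest $j\ge M$ with $c_j=0$. These exist because $c_0=c_\ell=0$. For every $g_r$ that then appears we have $c_r>0$, and hence $g_r=0$. So both maxima equal $Z$.
\end{proof}

\begin{proposition}\label{p:bottom}
Let $\bla$ be a Fomin field with $\ell\ge1$, and let $N\ge1$. Let $R=(\bla(x,N))_{x=0}^N$ and $S=(\bla(N,y))_{y=0}^N$ be the tableaux on the top and right sides of the square $[0,N]^2$. Then
\[
\bla_\ell(0,0)=\min_{1\le j\le\ell}\bigl\{\bla_j(N,N)-L_j(R)-L_j(S)\bigr\}.
\]
\end{proposition}

\begin{proof}
Consider a down-right lattice path from $(0,N)$ to $(N,0)$. To a step whose endpoints carry the signatures $\alpha\preceq\beta$, attach $X(\alpha,\beta)$ if it goes right and $Y(\alpha,\beta)$ if it goes down. Multiply these matrices in the order of the steps. By Lemma~\ref{l:lax} the product is unchanged when the path is moved across one face, so it does not depend on the path. We compute its $(\ell,\ell)$ entry in two ways.

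Along the path through $(0,0)$ the product has the form $Y\odot\dots\odot Y\odot X\odot\dots\odot X$. By triangularity, the only finite term is the one with all indices equal to $\ell$. The entry is $\bla_\ell(N,0)-\bla_\ell(0,0)$.

Now take the path through $(N,N)$. The product along the top side has $(\ell,j)$ entry
\[
\max_{\ell=r_0\ge r_1\ge\dots\ge r_N=j}\ \sum_{x=1}^N\#\{\text{letters $x$ in rows $r_x,\dots,r_{x-1}$ of $R$}\}=L_j(R).
\]
Along the right side, apply \eqref{eq:XY} to each factor. The extra terms telescope, so this product has $(j,\ell)$ entry $L_j(S)-\bla_j(N,N)+\bla_\ell(N,0)$. Comparing the two paths gives
\[
-\bla_\ell(0,0)=\max_j\bigl\{L_j(R)+L_j(S)-\bla_j(N,N)\bigr\}.\qedhere
\]
\end{proof}

\section{The linearizing map: proof and an example}

\subsection{Proof of Theorems \ref{th:min} and \ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:min}]
Let $(H_1,H_2,d)$ be the scattering data of $(P,Q)$, and choose $t\ge0$ such that $(P_t,Q_t)$ is free. By \eqref{eq:free} and periodicity,
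\[
\bla_j(x,y)=d_j+a_j(x)+b_j(y)\qquad\text{if }x,y\ge0\text{ and }\max\{x,y\}\ge tn.
\]
So for large $N$ the tableaux $R$ and $S$ of Proposition~\ref{p:bottom} have rows $H_1^{[N]}$ and $H_2^{[N]}$, and $\bla_j(N,N)=d_j+a_j(N)+b_j(N)$. By Lemma~\ref{l:E},
\[
\bla_j(N,N)-L_j(R)-L_j(S)=d_j-E_j(H_1)-E_j(H_2).
\]
By Proposition~\ref{p:bottom}, the minimum over $j$ is $\bla_\ell(0,0)=\rho_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\ell\ge1$; the case $\ell=0$ is trivial. Given scattering data $(H_1,H_2,d)$, put $k_j=d_j-E_j(H_1)-E_j(H_2)$ and
\[
\kappa=(k_1,\dots,k_{\ell(\mu)}),\qquad\nu=(k_{\ell(\mu)+1},\dots,k_\ell).
\]
Define $\Upsilon(P,Q)=(H_1,H_2,\kappa,\nu)$, with the empty rows of $H_1,H_2$ deleted.

By \eqref{eq:Ediff}, condition \eqref{eq:dom} says exactly that $k_j\ge k_{j+1}$ whenever $\mu_j=\mu_{j+1}$. In other words, it says that $\kappa\in\mathcal K(\mu)$ and that $\nu$ is a signature. By Corollary~\ref{c:scat}, $\Upsilon$ is therefore a bijection from the pairs with $\ell(\lambda)=\ell$ to the quadruples with $\ell(\mu)+\ell(\nu)=\ell$. Taking the union over $\ell$ gives the bijection, together with \ref{i:phi} and \ref{i:len}.

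Property \ref{i:vol} is the identity $|\rho|=|d|$ of Corollary~\ref{c:scat}. One step of the dynamics fixes $H_1,H_2$ and replaces $d$ by $d+\mu$, which gives \ref{i:lin}. Finally, $\rho$ and $\lambda$ are partitions if and only if $\rho_\ell\ge0$. So \ref{i:pos} follows from Theorem~\ref{th:min}.
\end{proof}

Both directions are finite algorithms. To compute $\Upsilon$, iterate $\cRSK$ until \eqref{eq:sep} holds, and apply \eqref{eq:def}. To invert it, solve \eqref{eq:def} for $d$ and choose $t\ge0$ such that $d+t\mu$ satisfies \eqref{eq:sep}. Then attach the rows of $H_1,H_2$ to this inner shape and apply $\cRSK^{-t}$.

\subsection{An example}
We take the pair of \cite[Section 7.2]{IMSS}, for which $n=3$ and $\ell=4$. It evolves as follows.
\[
\begin{array}{c|c|c|c}
t&\text{inner shape}&\text{rows of }P_t&\text{rows of }Q_t\\ \hline
0&(4,3,1,0)&13,\ 23,\ 2,\ 2&13,\ 12,\ 2,\ 2\\
1&(6,5,2,1)&133,\ 2,\ 22,\ \varnothing&113,\ 2,\ 22,\ \varnothing\\
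2&(9,6,4,1)&133,\ 22,\ 2,\ \varnothing&113,\ 22,\ 2,\ \varnothing
\end{array}
\]
We have $W(133,22)=1$, $W(113,22)=0$ and $W(22,2)=1$, so \eqref{eq:sep} holds at $t=2$. Thus $\mu=(3,2,1,0)$ and $d=(9,6,4,1)-2\mu=(3,2,2,1)$. Since $133*22=113*22=223$ and $W(223,2)=1$, the energies $E_j$ are $(2,1,0,0)$ for $H_1$ and $(1,1,0,0)$ for $H_2$. Formula \eqref{eq:def} gives $\kappa=(0,0,2)$ and $\nu=(1)$, which are the values found in \cite{IMSS} with crystal operators. The smallest entry is $0=\rho_4$.

\section{Projection to the box-ball system}\label{s:bbs}

This section is not needed for Theorem~\ref{th:main}. It shows that $\kappa$ and $\nu$ have the further interpretations given to them in \cite{IMSS}.

\subsection{The riggings}
The KKR map reads a BBS configuration from left to right. It keeps a list of strings, each with a length and an integer rigging. After site $x$, the vacancy number of a string of length $i$ is $x-2\sum_{i'}\min\{i,i'\}$, where $i'$ runs over the lengths of all current strings. A string is \emph{singular} if its rigging equals its vacancy number. At each ball, a longest string that was singular after the previous site grows by one, and its rigging is reset so that it is singular again. If there is no singular string, a new one is started. Let $\mathsf T$ be one step of the BBS. We use one result from \cite{KOSTY}: if $\KKR(B)=(\mu,J)$, then $\KKR(\mathsf TB)=(\mu,J+\mu)$.

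Let $\Upsilon(P,Q)=(H_1,H_2,\kappa,\nu)$, and let $H$ be the only element of $\HWT(\mu,1)$. Theorem~\ref{th:main} with $n=1$ assigns to $(H,H,\kappa,\varnothing)$ a pair of some shape $\beta/\alpha$. Define $\Pr(P,Q)=\beta'-\alpha'$.

\begin{corollary}
We have $\Pr\circ\,\cRSK=\mathsf T\circ\Pr$ and $\KKR(\Pr(P,Q))=(\mu,\kappa-\mu)$.
\end{corollary}

\begin{proof}
The first claim follows from \ref{i:lin}. Both sides of the second claim therefore evolve in the same way, so we may advance time until $\kappa$ is weakly decreasing. For $n=1$ we have $W(a,b)=|b|$, and so $d_j=\kappa_j+2\sum_{r>j}\mu_r$. This vector satisfies \eqref{eq:sep}. Hence $\Pr(P,Q)$ consists of the blocks $(d_j,d_j+\mu_j]$, which are read in decreasing order of $j$.

Suppose that each block $r>j$ has produced a string of length $\mu_r$ with rigging $\kappa_r-\mu_r$. Suppose also that the first $s$ balls of block $j$, where $0\le s<\mu_j$, have produced a new singular string of length $s$. After site $d_j+s$, an old string of length $\mu_r>s$ has vacancy number at least $\kappa_j-s>\kappa_r-\mu_r$, so it is not singular. The next ball therefore extends the new string. At the end of the block its rigging is $d_j+\mu_j-2\sum_{r\ge j}\mu_r=\kappa_j-\mu_j$.
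\end{proof}

\subsection{The signature $\nu$}
By \eqref{eq:def}, $\nu$ lists the finite limits of the parts of $\bla(t,0)$ as $t\to+\infty$. The same holds as $t\to-\infty$, by the following version of the kernel argument of \cite{IMSS}.

Let $K_t$ be the multiset of parts common to all the signatures in $P_t$ and $Q_t$. The rule \eqref{eq:carrier} commutes with inserting a common part into $\alpha,\beta,\gamma$. So if we delete $K_t$ from $(P_t,Q_t)$, extend the result to a field, and insert $K_t$ everywhere, we recover the field of $(P_t,Q_t)$. Thus $K_t\subseteq K_s$ for all $s,t$, and $K_t$ does not depend on $t$. As $x+y\to+\infty$, and also as $x+y\to-\infty$, each $\bla_j(x,y)$ either becomes constant or diverges, by monotonicity and periodicity. Hence $K_t$ is the list of finite limits in either direction.

\begin{thebibliography}{99}

\bibitem{CLP} M.~Chmutov, J.~B.~Lewis and P.~Pylyavskyy, \emph{Monodromy in Kazhdan--Lusztig cells in affine type $A$}, arXiv:1706.00471.

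\bibitem{FOY} K.~Fukuda, M.~Okado and Y.~Yamada, \emph{Energy functions in box ball systems}, Internat. J. Modern Phys. A 15 (2000), 1379--1392.

\bibitem{HHIKTT} G.~Hatayama, K.~Hikami, R.~Inoue, A.~Kuniba, T.~Takagi and T.~Tokihiro, \emph{The $A^{(1)}_M$ automata related to crystals of symmetric tensors}, J. Math. Phys. 42 (2001), 274--308.

\bibitem{IMS} T.~Imamura, M.~Mucciconi and T.~Sasamoto, \emph{Skew RSK dynamics: Greene invariants, affine crystals and applications to $q$-Whittaker polynomials}, Forum Math. Pi 11 (2023); arXiv:2106.11922.

\bibitem{IMSS} T.~Imamura, M.~Mucciconi, T.~Sasamoto and T.~Scrimshaw, \emph{Skew column RSK dynamics and the box-ball system}, arXiv:2606.17525.

\bibitem{KOSTY} A.~Kuniba, M.~Okado, R.~Sakamoto, T.~Takagi and Y.~Yamada, \emph{Crystal interpretation of Kerov--Kirillov--Reshetikhin bijection}, Nuclear Phys. B 740 (2006), 299--327; arXiv:math/0601630.

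\bibitem{KSY} A.~Kuniba, R.~Sakamoto and Y.~Yamada, \emph{Tau functions in combinatorial Bethe ansatz}, Nuclear Phys. B 786 (2007), 207--266.

\bibitem{LP} T.~Lam and P.~Pylyavskyy, \emph{Intrinsic energy is a loop Schur function}, J. Comb. 4 (2013); arXiv:1003.3948.

\bibitem{vL} M.~A.~A.~van Leeuwen, \emph{Spin-preserving Knuth correspondences for ribbon tableaux}, Electron. J. Combin. 12 (2005), R10.

\bibitem{LS} C.~Lenart and A.~Schilling, \emph{Crystal energy functions via the charge in types $A$ and $C$}, Math. Z. 273 (2013), 401--426; arXiv:1107.4169.

\bibitem{NY} A.~Nakayashiki and Y.~Yamada, \emph{Kostka polynomials and energy functions in solvable lattice models}, Selecta Math. (N.S.) 3 (1997), 547--599.

\bibitem{NoY} M.~Noumi and Y.~Yamada, \emph{Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions}, Adv. Stud. Pure Math. 40 (2004), 371--442.

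\bibitem{TS} D.~Takahashi and J.~Satsuma, \emph{A soliton cellular automaton}, J. Phys. Soc. Japan 59 (1990), 3514--3519.

\end{thebibliography}

\end{document}
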